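\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\Hess}{Hess}
\DeclareMathOperator{\Lip}{Lip}
\newcommand{\R}{\mathbb R}
\newcommand{\cC}{\mathcal C}
\newcommand{\cE}{\mathcal E}
\newcommand{\cM}{\mathcal M}
\newcommand{\vv}{\mathsf v}
\newcommand{\eps}{\varepsilon}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Sharp entropy rigidity for convex projective manifolds]{Sharp entropy rigidity for
strictly convex projective manifolds of small eccentricity}
\author{Claude}
\date{Autonomous unpublished manuscript}

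\begin{abstract}
Adeboye, Bray and Constantine conjectured that the hyperbolic structure minimizes normalized entropy among strictly convex projective structures. We prove this, in all dimensions $n\geq 3$ and in finite volume, for every structure whose eccentricity is below a threshold depending only on $n$. We also prove that a cusped structure of volume $V$ has entropy at least $\frac{n-1}{2}+e^{-C_nV}$, which answers a question of Bray and Constantine.
\end{abstract}

\maketitle

\section{Introduction}

Our main result removes the eccentricity factor from the entropy rigidity theorems of \cite{abc} and \cite{bc} whenever that factor is small:

\begin{theorem}\label{thm:main}
For each $n\geq 3$ there is a number $N_n>1$ with the following property. Let $Y=\Omega/\Gamma$ be a strictly convex projective $n$-manifold of finite volume which also carries a complete, finite volume hyperbolic metric $g_0$. If $N(F_\Omega)\leq N_n$, then
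\begin{equation}\label{eq:main}
h(F_\Omega)^n\Vol(Y,F_\Omega)\geq h(g_0)^n\Vol(Y,g_0),
\end{equation}
with equality exactly when $(Y,F_\Omega)$ and $(Y,g_0)$ are isometric.
\end{theorem}

Here $F_\Omega$ is the Hilbert metric, $h$ is volume growth entropy, and $\Vol$ is Busemann--Hausdorff volume. The \emph{eccentricity} $N(F_\Omega)$ is the supremum, over all tangent spaces, of the volume of the Hilbert unit ball divided by the volume of the largest ellipsoid inside it. It is at most the factor used in \cite{abc,bc}, whichever reference metric is chosen there. Those papers prove \eqref{eq:main} with the left side multiplied by that factor, which exceeds $1$ for every non-hyperbolic structure. They therefore do not decide whether the hyperbolic structure is a local minimum. Theorem \ref{thm:main} does.

\begin{corollary}\label{cor:local}
Let $Y$ be a closed or cusped hyperbolic manifold of finite volume and dimension $n\geq3$. Every non-hyperbolic, finite volume, strictly convex projective structure on $Y$ with holonomy close enough to the hyperbolic one satisfies \eqref{eq:main} strictly.
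\end{corollary}

For closed manifolds, \eqref{eq:main} is conjectured in \cite[\S1]{abc} with no restriction on the eccentricity. We do not prove the full conjecture. The threshold $N_n$ is independent of $Y$, but it comes from compactness arguments and we have no explicit value for it.

Our second theorem concerns structures arbitrarily far from the hyperbolic one. In the presence of a cusp the entropy exceeds $\frac{n-1}{2}$. On the basis of experiments on surfaces, Bray and Constantine \cite[\S1]{bc} suggested that the volume must diverge when the entropy approaches this value. We confirm this, with a rate that is uniform in the manifold.

\begin{theorem}\label{thm:cusp}
For each $n\geq2$ there is $C_n>0$ such that every noncompact, finite volume, strictly convex projective $n$-manifold $Y$ which also carries a complete, finite volume hyperbolic metric satisfies
\[ h(F_\Omega)\geq \frac{n-1}{2}+e^{-C_n\Vol(Y,F_\Omega)}. \]
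\end{theorem}

\subsection{Background}

Besson, Courtois and Gallot proved \eqref{eq:main} for Riemannian metrics by the barycenter method \cite{bcg1}, and raised the Finsler problem in \cite{bcg2}. Verovic showed that the Finsler statement fails in higher rank \cite{verovic}. In rank one, Boland and Newberger proved it in negative flag curvature up to an eccentricity factor \cite{bn}. The factor persists in the versions for Hilbert metrics on closed manifolds \cite{abc}, finite volume manifolds \cite{bc} and foliations \cite{savini}.

Sharp results are known for related quantities. The Hilbert entropy is at most $n-1$ \cite{tholozan}, and in our setting equality characterizes hyperbolic structures \cite{crampon,bmz}. On a closed hyperbolic manifold, the volume of the Riemannian Blaschke metric is minimized by the hyperbolic structure \cite[Theorem 9.6]{fox}.

The eccentricity factor appears because a Hilbert Busemann function has unit gradient for the Hilbert norm, but not for a Riemannian norm. The resulting loss is linear in the distance from $\Omega$ to an ellipsoid. We change the Busemann cocycle by a coboundary so that the loss becomes quadratic. We then show that the Hilbert volume has a quadratic excess which is strictly larger than the loss. The difficulty is that the loss is an integral against the Patterson--Sullivan measure, which we cannot assume to be absolutely continuous, while the excess is an integral against the visual measure.

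Several tools are borrowed. The Riemannian metric comes from Vinberg's characteristic function \cite{vinberg}. The use of an invariant convex hypersurface to study Hilbert entropy goes back to Tholozan \cite{tholozan}. Lemma \ref{lem:duality} is an equivariant form of Faifman's duality for Funk volume \cite{faifman}. The expansion in Lemma \ref{lem:excess} is in the style of Fuglede \cite{fuglede}. Theorem \ref{thm:cusp} is a quantitative version of the ping-pong argument of \cite[Lemma 4.3.3]{cramponthese}, combined with a packing argument of the kind used in \cite{clt}.

\subsection{Outline of the paper}

Section \ref{sec:prelim} introduces the Riemannian metric and the modified cocycle. Section \ref{sec:geom} bounds the Hilbert volume from below, and Section \ref{sec:natural} bounds the hyperbolic volume from above. The comparison of the two bounds is the heart of the proof and occupies Section \ref{sec:equi}. The results stated above are proved in Section \ref{sec:proofs}.

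\section{Preliminaries}\label{sec:prelim}

The letters $C,c$ denote positive constants depending only on $n$, and subscripts record any further dependence. Let $Y=\Omega/\Gamma$ be strictly convex of finite volume, with a complete, finite volume hyperbolic metric $g_0$. We write $h=h(F_\Omega)$ and $Y_0=(Y,g_0)$. The Hilbert ball in $\Omega$ with center $x$ and radius $R$ is $B(x,R)$.

Let $\cC\subset\R^{n+1}$ be an open convex cone over $\Omega$ and $\cC^*$ its open dual cone. We lift $\Gamma$ to matrices of determinant $\pm1$ preserving $\cC$. The Hilbert distance is
\begin{equation}\label{eq:distance}
d_\Omega([X],[X'])=\tfrac12\log\big(M(X/X')M(X'/X)\big),
\end{equation}
where $M(X/X')=\inf\{t:tX'-X\in\overline\cC\}$. We use the following known facts.

\begin{itemize}
\item[(F1)] The boundary $\partial\Omega$ is $C^1$. Each end of $Y$ is a cusp whose holonomy is conjugate to that of a maximal rank hyperbolic cusp \cite[Theorems 0.4, 0.5, 0.15]{clt}. The displacement of each element of a cusp group tends to $0$ uniformly in deep horoballs \cite[Lemma 3.3]{bc}.
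\item[(F2)] The entropy $h$ is the critical exponent of $\Gamma$ \cite[Th\'eor\`eme 9.2]{cm}, and $0<h\leq n-1$ \cite{tholozan}.
\item[(F3)] There is an equivariant homeomorphism $\iota\colon\partial\Omega\to\partial\mathbb H^n$. There is an equivariant family of nonzero, finite, non-atomic Patterson--Sullivan measures $\mu^{PS}_x$ on $\partial\Omega$. It satisfies $d\mu_x^{PS}/d\mu_y^{PS}(\xi)=e^{-h(\beta_\xi(x)-\beta_\xi(y))}$, where $\beta_\xi$ is a Busemann function at $\xi$ \cite[\S2]{bc}.
\item[(F4)] There is $r_n\in(0,1)$ such that the elements of $\Gamma$ moving a given point less than $4r_n$ generate a virtually nilpotent group \cite[Theorem 0.1]{clt}.
\item[(F5)] Pointed properly convex domains form a compact space modulo projective transformations \cite{benzecri}. In particular, Hilbert balls of radius $r$ have volume at least $c_r$.
\end{itemize}

Let $\varphi(\ell)=\int_\cC e^{-\ell(X)}\,dX$ for $\ell\in\cC^*$. The map $\ell\mapsto-\frac1{n+1}d_\ell\log\varphi$ is an equivariant diffeomorphism $\cC^*\to\cC$, homogeneous of degree $-1$ \cite{vinberg}. We identify $\Omega$ with the image of $\{\varphi=1\}$, and write $x^*$ for the preimage of $x$.

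Let $G_x$ be the inner product on $\R^{n+1}$ dual to $\frac1{n+1}d^2_{x^*}\log\varphi$, and let $\partial$ denote ordinary differentiation. By homogeneity,
\[ x^*(x)=1,\qquad G_x(x,\cdot)=x^*,\qquad T_x\Omega=\ker x^*,\qquad \partial_ux^*=-G_x(u,\cdot). \]
Moreover $\partial_uG=-A(u,\cdot,\cdot)$, where $A$ is the symmetric trilinear form on $\R^{n+1}$ corresponding under $G$ to $-\frac1{n+1}d^3\log\varphi$. Homogeneity also gives $A_x(x,\cdot,\cdot)=2G_x$.

The restriction of $G$ to $T\Omega$ is an invariant Riemannian metric $g=\langle\cdot,\cdot\rangle$. Its volume element is written $dx$. For $K\subset T_x\Omega$, let $\vv(K)$ be the volume of $K$ divided by that of the $g$-unit ball. Put
\[ K_x=\{v\in T_x\Omega: x+v\in\cC\}, \]
and let $K_x^\circ\subset T_x\Omega$ be its polar body. We call the identification of $\Omega$ with $K_x$ the \emph{chart at $x$}. In this chart $(s,u)$ stands for $sx+u$.

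Under the probability measure proportional to $e^{-x^*(X)}dX$ on $\cC$, we have $X=s(x+v)$. Here $s$ has the Gamma law with parameter $n+1$, and $v$ is independent of $s$ and uniform in $K_x$. The derivatives of $\log\varphi$ are the cumulants of $X$ up to sign. Hence, for $u\in T_x\Omega$,
\begin{equation}\label{eq:moments}
\begin{gathered}
\mathbb E\,v=0,\qquad (n+2)\,\mathbb E\langle u,v\rangle^2=|u|^2,\\
A_x(u,u,u)=(n+2)(n+3)\,\mathbb E\langle u,v\rangle^3 .
\end{gathered}
\end{equation}

\begin{definition}
For $\xi\in\partial\Omega$, choose a lift $\xi\in\partial\cC$ and a nonzero $\xi^*\in\partial\cC^*$ with $\xi^*(\xi)=0$. Define $v\in\partial K_x$ and $w\in\partial K_x^\circ$ by
\[ \xi=x^*(\xi)\,(x+v),\qquad \xi^*=\xi^*(x)\,\big(x^*-G_x(w,\cdot)\big), \]
so that $\langle v,w\rangle=1$. The \emph{defect} and the \emph{modified Busemann function} are
\[ D(x,\xi)=w-v,\qquad b_\xi(x)=\tfrac12\log\big(\xi^*(x)\,x^*(\xi)\big). \]
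We also define the Lorentzian form $Q_x=2\,x^*\otimes x^*-G_x$ on $\R^{n+1}$.
\end{definition}

If $\Omega$ is an ellipsoid, then $K_x$ is the unit ball, $D=0$, $b_\xi$ is a Busemann function, and $Q_x$ does not depend on $x$.

\begin{lemma}\label{lem:identities}
Let $|A|$ be the norm of the restriction of $A$ to $T\Omega$. Then
\begin{equation}\label{eq:grad}
|\nabla b_\xi|^2=1+\tfrac14|D|^2,\qquad |\Delta b_\xi-(n-1)|\leq C\big(|D|^2+|A|^2\big).
\end{equation}
For every $X\in\ker\xi^*$,
\begin{equation}\label{eq:Q}
Q_x(\xi,X)=x^*(\xi)\,\big\langle D(x,\xi),\,X-x^*(X)x\big\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Put $\lambda=\xi^*(x)$ and $\lambda'=x^*(\xi)$. Then $\nabla\lambda=-\lambda w$ and $\nabla\lambda'=-\lambda'v$, so $\nabla b_\xi=-(v+w)/2$. The first formula follows from $\langle v,w\rangle=1$.

Write $\partial_uu'=\bar\nabla_uu'+\langle u,u'\rangle x$ with $\bar\nabla_uu'$ tangent. Then $\bar\nabla g=-A$. Hence the Riemannian Hessian of a function $\psi$ is $\bar\nabla d\psi+\frac12A(\nabla\psi,\cdot,\cdot)$. Differentiating $d\lambda=\xi^*$ and $d\lambda'=-G(\cdot,\xi)$ gives
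\[ \bar\nabla d\lambda=\lambda g,\qquad \bar\nabla d\lambda'=A(\xi,\cdot,\cdot)-\lambda'g=\lambda'\big(g+A(v,\cdot,\cdot)\big). \]
Thus $\Hess\lambda=\lambda(g-\frac12A(w,\cdot,\cdot))$ and $\Hess\lambda'=\lambda'(g+\frac12A(v,\cdot,\cdot))$. Therefore
\[ \Delta b_\xi=n-\tfrac12\big(|v|^2+|w|^2\big)-\tfrac14\operatorname{tr}A(D,\cdot,\cdot)
=n-1-\tfrac12|D|^2-\tfrac14\operatorname{tr}A(D,\cdot,\cdot). \]
Finally, $X=sx+u$ lies in $\ker\xi^*$ exactly when $s=\langle w,u\rangle$, and $Q_x(x+v,X)=s-\langle v,u\rangle$. This gives \eqref{eq:Q}.
\end{proof}

Since $\partial\Omega$ is $C^1$, formula \eqref{eq:distance} shows that we may take $\beta_\xi(x)=\frac12\log\big(\xi^*(x)M(\xi/x)\big)$. Let $\|\cdot\|_{K_x}$ be the gauge of $K_x$. Then $M(\xi/x)=x^*(\xi)(1+\|{-v}\|_{K_x})$. So the finite equivariant measures
\[ m_x=\big(1+\|{-v}\|_{K_x}\big)^{h/2}\mu_x^{PS} \]
satisfy
\begin{equation}\label{eq:rule}
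\frac{dm_x}{dm_y}(\xi)=e^{-h(b_\xi(x)-b_\xi(y))}.
\end{equation}

\begin{definition}
Let $\phi(x)$ be the total mass of $m_x$, a smooth invariant function, and let $\mu_x=m_x/\phi(x)$. The map $\xi\mapsto\theta=v/|v|$ identifies $\partial\Omega$ with the unit sphere of $T_x\Omega$. The \emph{visual measure} $\sigma_x$ is the uniform probability measure on this sphere. Put
\[ \cM=\int_Y\int|D(x,\xi)|^2\,d\mu_x(\xi)\,dx,\qquad \cE=\int_Y\int|D(x,\xi)|^2\,d\sigma_x(\xi)\,dx. \]
\end{definition}

The norm of $L^2(\sigma_x)$ is written $\|\cdot\|$. The norm $\|\cdot\|_{\Lip}$ on the sphere is the sum of the supremum norm and the Lipschitz constant.

\section{Geometric lemmas}\label{sec:geom}

\subsection{Nearly round domains}

Define a $C^1$ function $f=f_x$ on the unit sphere of $T_x\Omega$ by $\|\theta\|_{K_x}=1+f_x(\theta)$. We call $\Omega$ \emph{$\eps$-round} if $|f_x|\leq\eps$ for all $x\in\Omega$.

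\begin{lemma}\label{lem:round}
For every $\eps>0$ there is $N>1$, depending only on $\eps$ and $n$, such that $N(F_\Omega)\leq N$ implies that $\Omega$ is $\eps$-round.
\end{lemma}

\begin{proof}
Otherwise (F5) gives pointed domains $(\Omega_j,x_j)\to(\Omega_\infty,x)$ with $N(F_{\Omega_j})\to1$ and $\sup|f_{x_j}|>\eps$. The Hilbert norm and the function $f$ vary continuously. So the Hilbert metric of $\Omega_\infty$ is Riemannian, and $f_x\neq0$. But a Hilbert metric is Riemannian only for an ellipsoid \cite{kay}, where $f_x=0$.
\end{proof}

From here to the end of Section \ref{sec:equi}, we assume that $n\geq3$ and that $\Omega$ is $\eps$-round with $\eps$ small. Then $g$ and $F_\Omega$ agree up to a factor $1+O(\eps)$, so $(Y,g)$ is complete and has finite volume.

We have $v=\theta/(1+f)$ and $w=(1+f)\theta+\nabla f$, where $\nabla f$ is the gradient on the sphere. Hence the component of $D$ tangent to the sphere is $\nabla f$, and
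\begin{equation}\label{eq:D}
\|D\|^2=\|\nabla f\|^2+(4+O(\eps))\|f\|^2,\qquad |D|^2=|v|^2+|w|^2-2\leq C\eps .
\end{equation}
In particular $\cM$ and $\cE$ are at most $C\eps\Vol(Y,g)$. The symmetric difference of $K_x$ and the unit ball has volume at most $C\|f_x\|$. So \eqref{eq:moments} gives
\begin{equation}\label{eq:A}
|A_x|\leq C\|f_x\|.
\end{equation}

\begin{lemma}\label{lem:chart}
Fix $r<1$, and let $\eps$ be small in terms of $r$. Suppose that $y$ has coordinate $z$ in the chart at $x$, with $|z|\leq r$. Then, up to errors of size at most $C_r\|f_x\|$,
\[ y=\frac{(1,z)}{\sqrt{1-|z|^2}},\qquad y^*=\frac{(1,-z)}{\sqrt{1-|z|^2}},\qquad Q_y=Q_x . \]
\end{lemma}

\begin{proof}
The ratio $\Psi(a)=\varphi(1,-a)/\varphi(1,0)$ is the mean of $(1-\langle a,v\rangle)^{-n-1}$ over $v\in K_x$. On $|a|\leq\frac{1+r}2$, it differs in $C^3$ norm by at most $C_r\|f_x\|$ from the same ratio for the unit ball.

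If $y^*$ is proportional to $(1,-a)$, then $y^*$, $y$, $z$ and $G_y$ are smooth functions of $a$ and of the $2$-jet of $\Psi$ at $a$. For the unit ball, $z=a$ and the displayed formulas are exact. So $a\mapsto z$ is $C_r\|f_x\|$-close to the identity in $C^1$, its image contains $\{|z|\leq r\}$, and the lemma follows.
\end{proof}

Consequently, on a fixed compact subset of the chart, the objects $g$, $d_\Omega$ and $b_\xi(\cdot)-b_\xi(x)$ converge uniformly to their counterparts in the Klein model as $\eps\to0$.

\subsection{A lower bound for the Hilbert volume}

Let $\mathcal B_x\subset T_x\Omega$ be the Hilbert unit ball, so that $\Vol(Y,F_\Omega)=\int_Y\vv(\mathcal B_x)^{-1}dx$. The next lemma lets us add a correction term to this integrand.

\begin{lemma}\label{lem:duality}
$\int_Y\vv(K_x)\,dx=\int_Y\vv(K_x^\circ)\,dx$.
\end{lemma}

\begin{proof}
Let $\Omega^*$ be the projectivization of $\cC^*$. On $\Omega\times\Omega^*$ consider the density
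\[ \ell(X)^{-n-1}\,|\det(X,dX,\dots,dX)|\,|\det(\ell,d\ell,\dots,d\ell)|. \]
It does not depend on the lifts $X$ and $\ell$, and it is invariant under the diagonal action of $\Gamma$. The quotient fibers over $\Omega/\Gamma$ and over $\Omega^*/\Gamma$. These two bases are identified by $x\mapsto[x^*]$.

Compute in a $G_x$-orthonormal basis beginning with $x$, and in its dual basis. Parametrize the fiber over $x$ by $\ell=x^*-G_x(w,\cdot)$ with $w\in K_x^\circ$. Parametrize the fiber over $[x^*]$ by $X=x+v$ with $v\in K_x$. In both cases $\ell(X)=1$. Since $dx^*=-G_x\,dx$, the two fiber integrals are the same constant multiple of $\vv(K_x^\circ)\,dx$ and of $\vv(K_x)\,dx$. Fubini's theorem finishes the proof.
\end{proof}

Given an integer $m\geq1$, write $f=f'+f''$, where $f'$ is the sum of the spherical harmonics of $f$ of degree at most $m$.

\begin{lemma}\label{lem:excess}
There is $c_0>0$, depending only on $n$, such that for every $m$ and for $\eps$ small in terms of $m$,
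\[ \frac1{\vv(\mathcal B_x)}+\frac{\vv(K_x)-\vv(K_x^\circ)}2\geq1+\Big(\frac n8+c_0\Big)\|D\|^2-\frac n4\|\nabla f''\|^2 . \]
\end{lemma}

\begin{proof}
Let $\bar f$ be the mean of $f$ and $f_e$ its even part. In this proof, $\mathcal R$ denotes any quantity bounded in absolute value by $C_m\eps\|f\|^2$.

The gauge of $\mathcal B_x$ on the sphere is $1+f_e$. Polar coordinates and the inequality $1/t\geq2-t$ give
\begin{align*}
\vv(\mathcal B_x)^{-1}&\geq1+n\bar f-\tfrac{n(n+1)}2\|f_e\|^2+\mathcal R,\\
\vv(K_x)&=1-n\bar f+\tfrac{n(n+1)}2\|f\|^2+\mathcal R .
\end{align*}

The radial function of $K_x^\circ$ at $\theta$ is at most $\|z\|_{K_x}$ whenever $\langle z,\theta\rangle=1$. Take $z=\theta-\nabla f'(\theta)$, and put $\psi(\theta)=z/|z|$ and $k=(1+f)^n-1$. Then
\[ \vv(K_x^\circ)\leq\int(1+|\nabla f'|^2)^{n/2}(1+k\circ\psi)\,d\sigma_x
=1+\tfrac n2\|\nabla f'\|^2+\int k\circ\psi\,d\sigma_x+\mathcal R. \]
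We have $\|f'\|_{C^3}\leq C_m\|f\|$. So $\psi$ is a diffeomorphism of the sphere, and $\psi^{-1}$ has Jacobian $1+\Delta f'+O_m(\|f\|^2)$. Hence
\[ \int k\circ\psi\,d\sigma_x=n\bar f+\tfrac{n(n-1)}2\|f\|^2-n\|\nabla f'\|^2+\mathcal R. \]
Adding these estimates and using \eqref{eq:D}, we find that the left side in the lemma is at least
\begin{multline}\label{eq:sum}
1+\tfrac n2\|f\|^2+\tfrac n4\|\nabla f'\|^2-\tfrac{n(n+1)}2\|f_e\|^2+\mathcal R\\
=1+\tfrac n8\|D\|^2-\tfrac n4\|\nabla f''\|^2+\tfrac n8\big(\|\nabla f\|^2-4(n+1)\|f_e\|^2\big)+\mathcal R.
\end{multline}

In polar coordinates, the second identity in \eqref{eq:moments} reads
\[ n\int\langle u,\theta\rangle^2(1+f)^{-n-2}\,d\sigma_x=|u|^2\int(1+f)^{-n}\,d\sigma_x. \]
Thus $\int f\,\big((n+2)\langle u,\theta\rangle^2-1\big)\,d\sigma_x=O(\|f\|^2)$ for unit vectors $u$. Summing over an orthonormal basis gives $\bar f=O(\|f\|^2)$. It follows that the degree two harmonic of $f$ is also $O(\|f\|^2)$.

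Every other even harmonic has Laplace eigenvalue at least $4(n+2)$. Therefore
\[ \|\nabla f\|^2-4(n+1)\|f_e\|^2\geq\tfrac1{n+2}\|\nabla f\|^2+\mathcal R. \]
Finally, the bound on $\bar f$, the Poincar\'e inequality and \eqref{eq:D} give $\|\nabla f\|^2\geq c\|D\|^2\geq c\|f\|^2$. Insert these bounds in \eqref{eq:sum} and take $\eps$ small.
\end{proof}

\section{The natural map and its Jacobian}\label{sec:natural}

For $\alpha\in\partial\mathbb H^n$, let $\beta^0_\alpha$ be a hyperbolic Busemann function. The barycenter of a non-atomic probability measure $\lambda$ on $\partial\mathbb H^n$ is the unique zero of $\int d\beta^0_\alpha\,d\lambda(\alpha)$ \cite[Appendix A]{bcg1}.

\begin{definition}
The \emph{natural map} $\tilde\Phi\colon\Omega\to\mathbb H^n$ sends $x$ to the barycenter of $\iota_*\mu_x$. It is equivariant, and induces $\Phi\colon Y\to Y_0$.
\end{definition}

Our measures differ from those of \cite{bc}, so we include a proof of properness. As in \cite{bc}, it rests on the near invariance of the measures under a parabolic element.

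\begin{lemma}\label{lem:onto}
The map $\Phi$ is proper and surjective.
\end{lemma}

\begin{proof}
Consider a cusp, if there is one. Place its fixed point at infinity in the upper half-space model of $\mathbb H^n$. Choose an element $p$ of the cusp group acting as a translation $z\mapsto z+e$, with $e\neq0$. As $x$ goes out the corresponding cusp in $\Omega$, the number $t=d_\Omega(x,px)$ tends to $0$ by (F1).

By \eqref{eq:rule}, the measure $\lambda=\iota_*\mu_x$ satisfies $e^{-Ct}\lambda\leq p_*\lambda\leq e^{Ct}\lambda$. The slabs $\{k\leq\langle z,e\rangle/|e|^2<k+1\}$, $k\in\mathbb Z$, are permuted by $p$ and have total measure at most $1$. So each has measure at most $Ct$.

Suppose that $\tilde\Phi(x)$ lies at height $\tau$ above $z_0$. The unit vector there pointing to $z$ has vertical component at least $3/5$ if $|z-z_0|\geq2\tau$, and at least $-1$ in any case. These vectors have $\lambda$-mean zero. Hence
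\[ \tfrac38\leq\lambda\{|z-z_0|<2\tau\}\leq\big(4\tau/|e|+2\big)\,Ct, \]
and $\tau\to\infty$.

Since horoballs are convex, the geodesic homotopy from $\Phi$ to the identity map $Y\to Y_0$ is proper. So $\Phi$ has degree one modulo $2$, and is onto.
\end{proof}

\begin{proposition}\label{prop:jac}
We have
\[ \Big(\frac{n-1}{h}\Big)^n\Vol(Y,g_0)\leq\Vol(Y,g)+\frac n8(1+C\eps)\,\cM. \]
\end{proposition}

\begin{proof}
Let $H=\int d\beta^0_{\iota\xi}\otimes d\beta^0_{\iota\xi}\,d\mu_x(\xi)$, evaluated at $\tilde\Phi(x)$. It is positive semidefinite of trace $1$, and $I-H$ is invertible because $\mu_x$ has no atoms. By \eqref{eq:rule} and the implicit function theorem, $\tilde\Phi$ is smooth and
\[ (I-H)\,d_x\tilde\Phi=h\int d\beta^0_{\iota\xi}\otimes db_\xi\,d\mu_x(\xi). \]
The Cauchy--Schwarz and arithmetic--geometric mean inequalities give
\[ |\Jac_g\tilde\Phi(x)|\leq h^n\,\frac{(\det H)^{1/2}}{\det(I-H)}\Big(\frac1n\int|\nabla b_\xi|^2\,d\mu_x\Big)^{n/2}. \]
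For $n\geq3$, the quotient of determinants is at most $(\sqrt n/(n-1))^n$ \cite[Appendix B]{bcg1}. By \eqref{eq:grad} and \eqref{eq:D},
\[ \Big(\frac{n-1}h\Big)^n|\Jac_g\tilde\Phi(x)|\leq\Big(1+\frac14\int|D|^2d\mu_x\Big)^{n/2}\leq1+\frac n8(1+C\eps)\int|D|^2d\mu_x. \]
Integrate over $Y$ and use Lemma \ref{lem:onto}.
\end{proof}

\section{The defect is equidistributed}\label{sec:equi}

The coefficient $n/8$ appears in both Lemma \ref{lem:excess} and Proposition \ref{prop:jac}. To use the margin $c_0$, we must compare $\cM$ with $\cE$ up to a small \emph{relative} error. Weak closeness of $\mu_x$ to $\sigma_x$ is not enough for this, since $D$ could a priori concentrate at small scales. This section proves:

\begin{proposition}\label{prop:equi}
For every $\eta>0$ there are $m$ and $\eps_0>0$, depending only on $\eta$ and $n$, such that for $\eps\leq\eps_0$,
\[ \cM\leq(1+\eta)\,\cE\qquad\text{and}\qquad\int_Y\|\nabla f_x''\|^2\,dx\leq\eta\,\cE. \]
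\end{proposition}

We will use the following unfolding inequality. If $\chi\geq0$ is $\Gamma$-invariant and $\eps$ is small in terms of $R$, then Lemma \ref{lem:chart} gives
\begin{equation}\label{eq:unfold}
\int_Y\int_{B(x,R)}\chi(y)\,dy\,dx=\int_Y\chi(y)\Vol(B(y,R),g)\,dy\leq Ce^{(n-1)R}\int_Y\chi(y)\,dy .
\end{equation}

The first two lemmas show that $\mu_x$ is weakly close to $\sigma_x$ outside a set of volume $O(\cM+\cE)$.

\begin{lemma}\label{lem:phi}
We have $n-1-C\eps\leq h\leq n-1$ and $\int_Y|\nabla\log\phi|^2\,dx\leq C(\cM+\cE)$.
\end{lemma}

\begin{proof}
By \eqref{eq:rule}, \eqref{eq:grad} and \eqref{eq:A},
\begin{align*}
\Delta\log\phi+|\nabla\log\phi|^2&=\int\big(h^2|\nabla b_\xi|^2-h\,\Delta b_\xi\big)\,d\mu_x\\
&\leq-h(n-1-h)+Ch\Big(\int|D|^2\,d\mu_x+\|f_x\|^2\Big).
\end{align*}
Both $\nabla\log\phi$ and $\Delta\log\phi$ are bounded, and $(Y,g)$ is complete of finite volume. So $\int_Y\Delta\log\phi\,dx=0$ by Gaffney's form of Stokes' theorem \cite{gaffney}. Using \eqref{eq:D}, we obtain
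\[ \int_Y|\nabla\log\phi|^2\,dx+h(n-1-h)\Vol(Y,g)\leq Ch\,(\cM+\cE). \]
Both terms on the left are nonnegative by (F2), and $\cM+\cE\leq C\eps\Vol(Y,g)$.
\end{proof}

\begin{lemma}\label{lem:good}
For all $R,\delta>0$ there is $\kappa>0$, depending only on $R$, $\delta$ and $n$, with the following property. If $\eps\leq\kappa$ and
\begin{equation}\label{eq:good}
\int_{B(x,1)}|\nabla\log\phi|^2\,dy\leq\kappa,
\end{equation}
then $\phi\leq2\phi(x)$ on $B(x,R+2)$, and every Lipschitz function $\psi$ on the sphere satisfies
\[ \Big|\int\psi\,d\mu_x-\int\psi\,d\sigma_x\Big|\leq\delta\|\psi\|_{\Lip}. \]
\end{lemma}

\begin{proof}
Suppose that this fails for a sequence of manifolds and points $x_j$, with $\kappa_j\to0$. Work in the charts at $x_j$, and pass to a subsequence so that $\mu_{x_j}$ converges weakly to a probability measure $\mu$. By Lemmas \ref{lem:chart} and \ref{lem:phi}, the functions
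\[ \frac{\phi(y)}{\phi(x_j)}=\int e^{-h(b_\xi(y)-b_\xi(x_j))}\,d\mu_{x_j}(\xi) \]
converge locally uniformly to the Poisson integral of $\mu$ in the Klein model.

By \eqref{eq:good} and the Poincar\'e inequality, the limit is constant near the origin. Being analytic, it equals $1$ everywhere. A measure is determined by its Poisson integral, so $\mu$ is the uniform measure. Weak convergence on the sphere is uniform over $\|\psi\|_{\Lip}\leq1$. Hence both conclusions hold for large $j$, a contradiction.
\end{proof}

The next lemma rules out concentration. Up to a Lipschitz term, the defect at $x$ is a small multiple of an average of the defects at distance about $R$ from $x$. It is essential that the constant $C$ below is independent of $R$.

\begin{lemma}\label{lem:smooth}
Fix $R\geq2$, and let $\eps$ be small in terms of $R$. For each $x$ there is a $T_x\Omega$-valued function $Z_x$ on the sphere, depending equivariantly on $x$, such that $\|Z_x\|_{\Lip}\leq C_R\|f_x\|$ and
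\begin{equation}\label{eq:smooth}
\int|D(x,\cdot)-Z_x|^2\,d\nu_x\leq C_R\,\eps\|f_x\|^2+Ce^{-(n+1)R}\int_{B(x,R+2)}\int|D(y,\cdot)|^2\,d\nu_y\,dy .
\end{equation}
Here \eqref{eq:smooth} holds for $\nu=\sigma$ at every $x$. It holds for $\nu=\mu$ at every $x$ such that $\phi\leq2\phi(x)$ on $B(x,R+2)$.
\end{lemma}

\begin{proof}
Work in the chart at $x$, and give the unit ball of $T_x\Omega$ its Klein metric. Let $U(\theta)$ be the Klein ball of radius $1$ about $(\tanh R)\theta$. For small $\eps$ it lies in $B(x,R+2)$. Let $\mathbb E_\theta$ denote the mean over $y\in U(\theta)$ with respect to Klein volume. Define $Z_x$ by
\[ \langle Z_x(\theta),u\rangle=\mathbb E_\theta\,(Q_x-Q_y)\big((1,\theta),(\langle\theta,u\rangle,u)\big). \]
By Lemma \ref{lem:chart}, $|Q_x-Q_y|\leq C_R\|f_x\|$ for the relevant $y$. The symmetric difference of $U(\theta)$ and $U(\theta')$ has volume at most $C_R|\theta-\theta'|$. Hence $\|Z_x\|_{\Lip}\leq C_R\|f_x\|$.

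Let $\xi=(1,v)$ be the boundary point in direction $\theta$, and let $u$ be a unit vector. Put $X=(\langle w,u\rangle,u)\in\ker\xi^*$. Applying \eqref{eq:Q} at $x$ and at $y\in U(\theta)$ gives
\begin{equation}\label{eq:two}
\langle D(x,\xi),u\rangle=(Q_x-Q_y)(\xi,X)+y^*(\xi)\,\big\langle D(y,\xi),X-y^*(X)y\big\rangle_y .
\end{equation}

We claim that
\begin{equation}\label{eq:model}
y^*(\xi)\leq Ce^{-R},\qquad|X-y^*(X)y|_y\leq C,\qquad\frac{d\nu_x}{d\nu_y}(\xi)\leq Ce^{-(n-1)R}.
\end{equation}
Consider first the case where $K_x$ is the unit ball. Then $\log y^*(\xi)$ is the Busemann function vanishing at $x$, so $y^*(\xi)\leq e^{1-R}$. Also $X=\langle\theta,u\rangle\xi+(0,u^\perp)$ with $u^\perp\perp\theta$. Since $y$ is within distance $1$ of the ray from $x$ to $\xi$, we get $|y^*(X)|\leq1+\sinh1$. So $|X-y^*(X)y|_y^2=y^*(X)^2+|u^\perp|^2$ is bounded. Finally, $d\sigma_x/d\sigma_y(\xi)=y^*(\xi)^{n-1}$.

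In general, the three quantities in \eqref{eq:model} with $\nu=\sigma$ depend continuously on $(y,y^*,G_y)$ and on the position and tangent plane of $\partial K_x$ at $\xi$. We have $|v-\theta|+|w-\theta|\leq C\sqrt\eps$. With Lemma \ref{lem:chart}, this proves \eqref{eq:model} for $\nu=\sigma$ when $\eps$ is small in terms of $R$. For $\nu=\mu$, the density is
\[ \frac{\phi(y)}{\phi(x)}\,e^{h(b_\xi(y)-b_\xi(x))}\leq Ce^{-hR}. \]
By Lemma \ref{lem:phi}, this is at most $Ce^{-(n-1)R}$ once $\eps\leq1/R$. The claim follows.

Now average \eqref{eq:two} over $U(\theta)$. Replacing $v$ and $w$ by $\theta$ in its first term costs at most $C_R\sqrt\eps\,\|f_x\|$. Hence
\[ |D(x,\xi)-Z_x(\theta)|^2\leq C_R\,\eps\|f_x\|^2+Ce^{-2R}\int_{U(\theta)}|D(y,\xi)|^2\,dy. \]
Integrate against $\nu_x$, exchange the order of integration, and apply the last bound in \eqref{eq:model}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:equi}]
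Let $R\geq2$ and $\delta>0$, and take $\kappa$ from Lemma \ref{lem:good}. Let $\eps$ be small in terms of these. Let $Y'\subset Y$ be the set where \eqref{eq:good} holds. By \eqref{eq:unfold} and Lemma \ref{lem:phi}, the complement of $Y'$ has volume at most $C\kappa^{-1}(\cM+\cE)$. Since $|D|^2\leq C\eps$,
\begin{equation}\label{eq:a}
\int_{Y\setminus Y'}\int|D|^2\,d\mu_x\,dx\leq C\eps\kappa^{-1}(\cM+\cE).
\end{equation}
Integrate \eqref{eq:smooth}, and use \eqref{eq:unfold} and $\int_Y\|f_x\|^2dx\leq\cE$. This gives
\begin{align}
\int_{Y'}\int|D-Z_x|^2\,d\mu_x\,dx&\leq C_R\,\eps\,\cE+Ce^{-2R}\cM,\label{eq:b}\\
\int_Y\|D-Z_x\|^2\,dx&\leq\big(C_R\,\eps+Ce^{-2R}\big)\cE.\label{eq:c}
\end{align}
Lemma \ref{lem:good}, applied to $\psi=|Z_x|^2$, gives
\begin{equation}\label{eq:d}
\int_{Y'}\int|Z_x|^2\,d\mu_x\,dx\leq\int_Y\|Z_x\|^2\,dx+C_R\,\delta\,\cE .
\end{equation}
By \eqref{eq:a}--\eqref{eq:d} and the triangle inequality in $L^2$,
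\[ \sqrt\cM\leq\sqrt\cE+\Big(Ce^{-R}+C_R\sqrt{\eps+\delta}+C\sqrt{\eps/\kappa}\Big)\big(\sqrt\cM+\sqrt\cE\big). \]
Choose $R$ large, then $\delta$ small, then $\eps$ small. Since $\cM$ is finite, we obtain $\cM\leq(1+\eta)\cE$.

For the second assertion, recall that the tangential part of $D$ is $\nabla f$. Also $\|f''\|\leq\|\nabla f''\|/m$. Integration by parts on the sphere gives
\begin{align*}
\|\nabla f''\|^2=\int\langle D,\nabla f''\rangle\,d\sigma_x&\leq\|D-Z_x\|\,\|\nabla f''\|+C\|Z_x\|_{\Lip}\|f''\|\\
&\leq\big(\|D-Z_x\|+C_R\|f_x\|/m\big)\|\nabla f''\|.
\end{align*}
By \eqref{eq:c}, $\int_Y\|\nabla f_x''\|^2dx\leq(Ce^{-2R}+C_R\,\eps+C_R/m^2)\,\cE$. This is at most $\eta\,\cE$ if $R$ was chosen large enough, $m$ is large, and $\eps$ is small.
\end{proof}

\section{Proofs of the main theorems}\label{sec:proofs}

We first prove Theorem \ref{thm:main} with a remainder term.

\begin{theorem}\label{thm:stable}
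For each $n\geq3$ there are $\eps,c>0$ such that the following holds. Let $Y=\Omega/\Gamma$ be a finite volume, strictly convex projective $n$-manifold with a complete, finite volume hyperbolic metric $g_0$. If $\Omega$ is $\eps$-round, then
\[ \Vol(Y,F_\Omega)\geq\Big(\frac{n-1}{h}\Big)^n\Vol(Y,g_0)+c\,\cE. \]
\end{theorem}

\begin{proof}
Let $c_0$ be as in Lemma \ref{lem:excess}. Apply Proposition \ref{prop:equi} with $\eta=c_0/n$. This fixes $m$, and we take $\eps$ small in terms of $\eta$ and $m$. Integrating Lemma \ref{lem:excess} and using Lemma \ref{lem:duality}, we get
\[ \Vol(Y,F_\Omega)\geq\Vol(Y,g)+\Big(\frac n8+\frac{3c_0}4\Big)\cE. \]
Propositions \ref{prop:jac} and \ref{prop:equi} give, for small $\eps$,
\[ \Big(\frac{n-1}h\Big)^n\Vol(Y,g_0)\leq\Vol(Y,g)+\Big(\frac n8+\frac{c_0}4\Big)\cE. \]
The theorem follows with $c=c_0/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
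Since $h(g_0)=n-1$, the inequality follows from Lemma \ref{lem:round} and Theorem \ref{thm:stable}. If equality holds, then $\cE=0$. By \eqref{eq:D}, $f_x=0$ for some $x$, so $\Omega$ is an ellipsoid. The two structures are then isometric by Mostow--Prasad rigidity \cite{prasad}. The converse is immediate.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:local}]
Let $\rho_j$ be holonomies of such structures, with domains $\Omega_j$. Suppose that $\rho_j$ converges to the hyperbolic holonomy $\rho_0$, whose domain is an ellipsoid $\Omega_0$. It suffices to show that $N(F_{\Omega_j})\to1$.

Any limit of the closed cones over $\Omega_j$ is a nonzero invariant convex cone contained in a half-space. By irreducibility of $\rho_0$, it has interior and contains no line. Its projectivization contains the attracting points of all loxodromic elements, and the same is true of its dual. Hence $\Omega_j\to\Omega_0$. So $F_{\Omega_j}/F_{\Omega_0}\to1$ on compact subsets of $\Omega_0$.

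Consider a cusp, with translation subgroup $\Lambda$. By (F1), $\rho_j(\Lambda)$ is conjugate to a lattice of translations of hyperbolic space. It therefore has a unique fixed point $\xi_j$, an invariant linear form $\ell_j$ which is unique up to scale, and a two-dimensional space of invariant quadratic forms. These dimensions do not depend on $j$. So we may choose $\ell_j\to\ell_0$ and invariant forms $q_j\to q_0$, where $\Omega_0=\{q_0>0\}$.

The function $t_j=q_j/\ell_j^2$ is $\rho_j(\Lambda)$-invariant. The actions of $\Lambda$ on the affine spaces of lines through $\xi_j$ not contained in $\ker\ell_j$ are cocompact and converge. Since $\Omega_j\to\Omega_0$, it follows that $|t_j|\leq\delta_j$ on $\partial\Omega_j\setminus\{\xi_j\}$, with $\delta_j\to0$. The function $t_j$ is monotone along these lines, so
\[ \{t_j>\delta_j\}\subset\Omega_j\subset\{t_j>-\delta_j\}. \]
In suitable affine coordinates $t_j=z_n-z_1^2-\dots-z_{n-1}^2$, and the two outer sets are ellipsoids. Using the dilations of these coordinates, we see that the ratio of their Hilbert norms tends to $1$ uniformly on the horoball $H_j=\{t_j\geq1\}$. So the eccentricity of $F_{\Omega_j}$ tends to $1$ uniformly on $H_j$.

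Do this for each cusp. Choose a compact ball $W\subset\Omega_0$ with two properties. First, the $\rho_0(\Gamma)$-translates of the interiors of $W$ and of the horoballs $H_0$ cover $\Omega_0$. Second, the $\rho_0(\Lambda)$-translates of the interior of $W$ cover the closed $2$-neighborhood of each horosphere $\partial H_0$.

By compactness, for large $j$ the union of the $\rho_j(\Gamma)$-translates of $W$ and of the $H_j$ contains the $1$-neighborhoods of $W$ and of the $\partial H_j$. This union then contains its own $1$-neighborhood, so it is all of $\Omega_j$. Hence $N(F_{\Omega_j})\to1$.
\end{proof}

We turn to Theorem \ref{thm:cusp}. Now $n\geq2$, $Y$ has a cusp, and no roundness is assumed. Put $V=\Vol(Y,F_\Omega)$. Let $P<\Gamma$ be the stabilizer of a parabolic point $\xi$, and let $\Lambda$ be its translation subgroup.

\begin{lemma}\label{lem:short}
We have $V\geq c$. There are a point $o\in\Omega$, independent elements $p_1,\dots,p_{n-1}\in\Lambda$, and an element $\gamma\in\Gamma\setminus P$, such that each of these elements moves $o$ by at most $CV$.
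\end{lemma}

\begin{proof}
Let $r=r_n$ be as in (F4), and put $a(x)=\min_{p\in P\setminus\{1\}}d_\Omega(x,px)$. By (F1), $P$ fixes the vectors $\xi$ and $\xi^*$. Hence $M(pX/X)\geq1$ for $p\in P$, and neither $M(pX/X)$ nor $M(X/pX)$ increases when a positive multiple of $\xi$ is added to $X$. So along each line through $\xi$, the function $a$ is nonincreasing towards $\xi$. It tends to $0$ there by (F1).

Near the other endpoint of such a line $L$, we have $a>r$. Otherwise strict convexity would give nontrivial $p_k\in P$ with $p_kL\to L$. This is impossible, because $P$ acts freely and properly on the affine space of these lines.

Thus the open $P$-invariant set $\Sigma=\{r/2<a<r\}$ meets each of these lines in a nonempty interval, and so $\Sigma$ is connected. A virtually nilpotent subgroup of $\Gamma$ which meets $P$ nontrivially lies in $P$. By (F4), if $x,x'\in\Sigma$ and $d_\Omega(\gamma x,x')<r$, then $\gamma P\gamma^{-1}$ meets $P$ nontrivially, so $\gamma\in P$.

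It follows that balls of radius $r/4$ centered at an $r/2$-separated subset of $\Sigma/P$ embed disjointly in $Y$. By (F5), $V\geq c$ and such a subset has at most $CV$ points. As $\Sigma/P$ is connected, its diameter is at most $CV$.

Fix $o\in\Sigma$. The $P$-translates of $B(o,CV)$ cover the connected set $\Sigma$. Hence $P$ is generated by elements moving $o$ at most $CV$. By Bieberbach's theorem, the index of $\Lambda$ in $P$ is bounded in terms of $n$. So $\Lambda$ is also generated by elements moving $o$ at most $CV$, and we choose the $p_i$ among them.

Let $x_k$, $k=0,1,\dots$, be the point at distance $k$ from $o$ on the ray pointing away from $\xi$. Then $a(x_k)>r/2$, and $P$ preserves $\beta_\xi$. So the balls $B(x_k,r/4)$ embed disjointly in $\Omega/P$. At most $CV$ of them can embed disjointly in $Y$. Hence $d_\Omega(\gamma x_k,x_l)<r/2$ for some $\gamma\notin P$ and some $k,l\leq CV$.
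\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:cusp}]
Take $o$, $p_i$ and $\gamma$ from Lemma \ref{lem:short}. For $k\in\mathbb Z^{n-1}$, put $p^k=\prod p_i^{k_i}$. We first bound the displacement of $p^k$.

Let $|\cdot|$ be the operator norm for $G_o$. By (F5), $K_o$ lies between the centered balls of radii $c$ and $C$. Hence $M(\alpha o/o)$ is comparable to $|\alpha|$ for $\alpha\in\Gamma$, and \eqref{eq:distance} gives
\[ \big|d_\Omega(o,\alpha o)-\tfrac12\log(|\alpha|\,|\alpha^{-1}|)\big|\leq C. \]
Both $|\alpha|$ and $|\alpha^{-1}|$ are at least $1$, so $|p_i|\leq e^{CV}$. By (F1), the logarithm of each element of $\Lambda$ has cube zero. Hence $|\log p_i|\leq e^{CV}$, and $|p^k|\leq e^{CV}|k|^2$ for $k\neq0$. It follows that
\begin{equation}\label{eq:disp}
d_\Omega(o,p^{5k}\gamma o)\leq2\log|k|+CV\qquad(k\neq0).
\end{equation}

Next we find a free semigroup, using the hyperbolic structure. Work in the upper half-space model, with $P$ fixing $\infty$. Let $S$ and $S'$ be the closed balls in $\R^{n-1}$ bounded by the isometric spheres of $\gamma$ and $\gamma^{-1}$. They have a common radius $\varrho$, and $\gamma$ maps the complement of $S$ into $S'$. By Shimizu's lemma (see \cite{wielenberg} for general $n$), every nontrivial translation in $\Gamma$ has length at least $\varrho$.

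So the balls $p^{5k}S'$ are pairwise disjoint, and at most one of them meets $S$. Let $J$ be $\mathbb Z^{n-1}\setminus\{0\}$ with that exceptional index removed. The elements $p^{5k}\gamma$, $k\in J$, map the complement of $S$ into pairwise disjoint subsets of itself. They therefore freely generate a free semigroup.

Let $h<s\leq n$. The Poincar\'e series of $\Gamma$ converges at $s$ by (F2). By the triangle inequality, it dominates the geometric series with ratio $\sum_{k\in J}e^{-s\,d_\Omega(o,p^{5k}\gamma o)}$. This ratio is therefore less than $1$, and \eqref{eq:disp} gives
\[ \sum_{k\in J}|k|^{-2s}\leq e^{CV}. \]
Hence $2s>n-1$, and the left side is at least $c/(2s-n+1)$. Letting $s\to h$ gives $2h-(n-1)\geq ce^{-CV}$. Since $V\geq c$, the constant factor can be absorbed into the exponent.
\end{proof}

\begin{thebibliography}{BCG96}

\bibitem[ABC19]{abc}
I.~Adeboye, H.~Bray, and D.~Constantine.
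\newblock Entropy rigidity and Hilbert volume.
\newblock {\em Discrete Contin. Dyn. Syst.}, 39(4):1731--1744, 2019.

\bibitem[BC20]{bc}
H.~Bray and D.~Constantine.
\newblock Entropy rigidity for finite volume strictly convex projective manifolds.
\newblock arXiv:2006.13619, 2020.

\bibitem[BCG95]{bcg1}
G.~Besson, G.~Courtois, and S.~Gallot.
\newblock Entropies et rigidit\'es des espaces localement sym\'etriques de courbure strictement n\'egative.
\newblock {\em Geom. Funct. Anal.}, 5(5):731--799, 1995.

\bibitem[BCG96]{bcg2}
G.~Besson, G.~Courtois, and S.~Gallot.
\newblock Minimal entropy and Mostow's rigidity theorems.
\newblock {\em Ergodic Theory Dynam. Systems}, 16(4):623--649, 1996.

\bibitem[Ben60]{benzecri}
J.-P. Benz\'ecri.
\newblock Sur les vari\'et\'es localement affines et localement projectives.
\newblock {\em Bull. Soc. Math. France}, 88:229--332, 1960.

\bibitem[BMZ15]{bmz}
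T.~Barthelm\'e, L.~Marquis, and A.~Zimmer.
\newblock Entropy rigidity of Hilbert and Riemannian metrics.
\newblock arXiv:1508.07474, 2015.

\bibitem[BN01]{bn}
J.~Boland and F.~Newberger.
\newblock Minimal entropy rigidity for Finsler manifolds of negative flag curvature.
\newblock {\em Ergodic Theory Dynam. Systems}, 21(1):13--23, 2001.

\bibitem[CLT15]{clt}
D.~Cooper, D.~D. Long, and S.~Tillmann.
\newblock On convex projective manifolds and cusps.
\newblock {\em Adv. Math.}, 277:181--251, 2015.

\bibitem[CM14]{cm}
M.~Crampon and L.~Marquis.
\newblock Le flot g\'eod\'esique des quotients g\'eom\'etriquement finis des g\'eom\'etries de Hilbert.
\newblock {\em Pacific J. Math.}, 268(2):313--369, 2014.

\bibitem[Cra09]{crampon}
M.~Crampon.
\newblock Entropies of compact strictly convex projective manifolds.
\newblock arXiv:0904.2489, 2009.

\bibitem[Cra11]{cramponthese}
M.~Crampon.
\newblock {\em Dynamics and entropies of Hilbert metrics}.
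\newblock Th\`ese, Universit\'e de Strasbourg, 2011.

\bibitem[Fai24]{faifman}
D.~Faifman.
\newblock A Funk perspective on billiards, projective geometry and Mahler volume.
\newblock {\em J. Differential Geom.}, 127, 2024.

\bibitem[Fox26]{fox}
D.~J.~F. Fox.
\newblock Covolume products of invariant convex bodies and hyperbolic affine spheres.
\newblock arXiv:2611.36372, 2026.

\bibitem[Fug89]{fuglede}
B.~Fuglede.
\newblock Stability in the isoperimetric problem for convex or nearly spherical domains in $\R^n$.
\newblock {\em Trans. Amer. Math. Soc.}, 314:619--638, 1989.

\bibitem[Gaf54]{gaffney}
M.~P. Gaffney.
\newblock A special Stokes's theorem for complete Riemannian manifolds.
\newblock {\em Ann. of Math. (2)}, 60:140--145, 1954.

\bibitem[Kay67]{kay}
D.~C. Kay.
\newblock The ptolemaic inequality in Hilbert geometries.
\newblock {\em Pacific J. Math.}, 21:293--301, 1967.

\bibitem[Pra73]{prasad}
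G.~Prasad.
\newblock Strong rigidity of $\mathbb Q$-rank 1 lattices.
\newblock {\em Invent. Math.}, 21:255--286, 1973.

\bibitem[Sav20]{savini}
A.~Savini.
\newblock Entropy rigidity for foliations by strictly convex projective manifolds.
\newblock arXiv:2010.04991, 2020.

\bibitem[Tho17]{tholozan}
N.~Tholozan.
\newblock Volume entropy of Hilbert metrics and length spectrum of Hitchin representations into $\mathrm{PSL}(3,\R)$.
\newblock {\em Duke Math. J.}, 166(7):1377--1403, 2017.

\bibitem[Ver99]{verovic}
P.~Verovic.
\newblock Probl\`eme de l'entropie minimale pour les m\'etriques de Finsler.
\newblock {\em Ergodic Theory Dynam. Systems}, 19:1637--1654, 1999.

\bibitem[Vin63]{vinberg}
\`E.~B. Vinberg.
\newblock The theory of convex homogeneous cones.
\newblock {\em Trans. Moscow Math. Soc.}, 12:340--403, 1963.

\bibitem[Wie77]{wielenberg}
N.~J. Wielenberg.
\newblock Discrete Moebius groups: fundamental polyhedra and convergence.
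\newblock {\em Amer. J. Math.}, 99:861--877, 1977.

\end{thebibliography}

\end{document}
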